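\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bir}{\dashrightarrow}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
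\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ex}{Ex}

\title[Good Minimal Models without the K\"ahler Condition]{Existence of Good Minimal Models for Compact Complex Varieties with Enough Holomorphic $1$-Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a compact klt pair $(X,B)$ has a good minimal model whenever its holomorphic $1$-forms generically generate the cotangent bundle of a general fiber of its Iitaka fibration. No K\"ahler hypothesis is made on $X$, and the forms need not be closed. On a suitable model, the fibers of the Iitaka fibration are the orbits of a locally free action of a complex Lie group.
\end{abstract}

\maketitle

\section{Introduction}

Our goal is to prove the following theorem.

\begin{theorem}\label{thm:main}
Let $(X,B)$ be a compact klt pair, not necessarily K\"ahler or in Fujiki's class $\mathcal C$. Suppose that the holomorphic $1$-forms on a resolution of $X$ span the cotangent space at a general point. Then $(X,B)$ has a good minimal model.
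\end{theorem}

In fact the forms only need to span the cotangent spaces of the fibers of the Iitaka fibration, and we also describe this fibration; see Theorem \ref{thm:precise}.

For K\"ahler $X$ the hypothesis means that $X$ has maximal Albanese dimension, and we recover the theorem of Das and Hacon \cite{DH22}, whose projective case is due to Fujino (see \cite{Fuj15}). Good minimal models have since been announced for all pseudo-effective compact K\"ahler pairs \cite{OAI26}, \cite{HL26}. We do not use these works, and their conclusion is false for general compact complex manifolds: the canonical ring need not be finitely generated (Wilson, see \cite[Example 6.4]{Fuj15}) and abundance fails \cite{Mag12}. The closest non-K\"ahler results concern forms that generate \emph{everywhere}. Huckleberry and Winkelmann \cite{HW93} studied the Iitaka fibration of subvarieties of parallelizable manifolds. Esposito and Mistretta \cite{EM25} classified the compact complex manifolds of Kodaira dimension $0$ with semi-ample cotangent bundle. For generic generation in the projective case see \cite{Kaw81} and \cite{Mis18}.

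The proof in \cite{DH22} uses generic vanishing on the Albanese torus. In our setting this torus may be a point, and Hodge theory is not available. We observe instead that along the Iitaka fibers the $1$-forms satisfy the Maurer--Cartan equation of a complex Lie group $G$. A Hartogs type theorem and $L^2$ estimates show that their holonomy is a lattice in $G$. We then integrate the forms locally over the log canonical model. This gives a contraction of $X$ that replaces the fiber product with the Albanese torus used in \cite{DH22}, and we finish, as is done there, with a relative MMP. Three further ideas are borrowed: the invariance of divisors under $[G,G]$ from \cite{HM83}, the use of the area of discs as a potential from \cite{Iva04}, and the use of translates of plurisubharmonic functions from \cite{Hrs74}.

\section{Preliminaries}

Varieties are irreducible and reduced complex spaces, and manifolds are connected. For pairs we follow \cite{DHP24}; boundaries are effective $\Q$-divisors. A \emph{good minimal model} of a compact klt pair $(X,B)$ is a bimeromorphic contraction $\phi:X\bir X^m$ onto a compact $\Q$-factorial variety such that $K_{X^m}+\phi_*B$ is semi-ample and the discrepancy of every $\phi$-exceptional divisor increases strictly. We abbreviate plurisubharmonic to psh, and $\DD$ is the unit disc.

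If $\kappa(X,K_X+B)\geq 0$, then $K_X+B$ has an Iitaka fibration over a projective variety, and it has Iitaka dimension $0$ on a very general fiber; this needs no K\"ahler hypothesis \cite[\S5]{Uen75}.

\begin{definition}
A compact klt pair $(X,B)$ has \emph{enough $1$-forms} if $\kappa(X,K_X+B)\geq0$ and, for a smooth model $X'\to Z$ of the Iitaka fibration, the map $H^0(X',\Omega^1_{X'})\otimes\OO_{X'}\to\Omega^1_{X'/Z}$ is generically surjective.
\end{definition}

This does not depend on the model. It holds under the hypothesis of Theorem \ref{thm:main}, because a wedge product of $1$-forms is then a non-zero canonical form.

We will use the following known results.

\begin{enumerate}
\item[(A)] \cite{Bis64}. A sequence of analytic sets of the same pure dimension and of bounded volume has a subsequence converging to an analytic set. A pure-dimensional analytic set of finite volume in the complement of an analytic subset has analytic closure.

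\item[(B)] \cite{DG60}. Let $\delta:M\to G$ be a local biholomorphism to a Stein manifold of dimension $n\geq 2$. Suppose that an embedding $j$ of a Hartogs figure into $M$ extends to the polydisc whenever $\delta\circ j$ extends to an embedding of the polydisc. Then $M$ is Stein.

\item[(C)] \cite[Th\'eor\`eme 5.1]{Dem82}. Let $S$ be a manifold which carries a complete K\"ahler metric and a nowhere vanishing holomorphic volume form $\omega_S$, and let $\Psi$ be psh on $S$. Let $\zeta$ be a smooth $\bar\partial$-closed $(0,1)$-form with compact support, near which $\Psi$ is smooth and strictly psh. Then $\zeta=\bar\partial u$ with $\int|u|^2e^{-\Psi}|\omega_S|^2<\infty$.

\item[(D)] \cite[Theorem 1]{Bra21}. Let $(T,\Delta)$ be a projective klt pair with $\Delta\geq\sum(1-\frac1{m_i})P_i$, and let $U$ be a small ball around a point of $T$. Then $\pi_1(U_{\rm reg}\setminus\bigcup P_i)$ becomes finite after killing the $m_i$-th powers of the loops around the branches of the $P_i$.

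\item[(E)] \cite[Theorem 1.4]{DHP24}. Let $X\to Y$ be a projective bimeromorphic morphism of normal compact varieties, with $(X,B)$ $\Q$-factorial and klt. Then there is a $(K_X+B)$-MMP over $Y$ which ends with a minimal model over $Y$.
\end{enumerate}

\begin{lemma}\label{lem:klt}
Let $(T,\Delta)$ be a projective klt pair, $g:Z\to T$ a projective resolution, and $U$ a small ball around $t\in T$. Then $Z_U:=g^{-1}(U)$ is simply connected. Every closed holomorphic $2$-form $\gamma$ on $Z_U$ is, after shrinking $U$, the differential of a holomorphic $1$-form.
\end{lemma}

\begin{proof}
The first assertion is \cite{Tak03}. Since $R^1g_*\OO_Z=0$, the only obstruction to the second is the de Rham class of $\gamma$ in $(R^2g_*\C)_t=H^2(g^{-1}(t),\C)$. Since $R^2g_*\OO_Z=0$, every class in $H^2(g^{-1}(t),\Z)$ is the Chern class of a line bundle. A numerically trivial line bundle on a projective scheme has torsion Chern class, so an element of $H^2(g^{-1}(t),\C)$ is determined by its degrees on curves. For $\gamma$ these degrees vanish.
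\end{proof}

\subsection{Maurer--Cartan forms}\label{sub:mc}
Let $G$ be a simply connected complex Lie group, with Lie algebra $\g$ and left invariant Maurer--Cartan form $\theta_G$. Recall that $G$ is Stein. A \emph{Maurer--Cartan form} on a manifold $X$ is a holomorphic $\g$-valued $1$-form $\theta$ with $d\theta+\frac12[\theta,\theta]=0$. It has a \emph{holonomy group} $\Gamma\subset G$, which need not be discrete, a Galois cover $\tilde X\to X$ with group $\Gamma$, and an equivariant \emph{developing map} $\delta:\tilde X\to G$ with $\delta^*\theta_G=\theta$.

For the rest of this section $X$ is compact, $\dim X=\dim G=n$, and $\omega:=\theta_1\wedge\dots\wedge\theta_n\neq0$, where the $\theta_i$ are the components of $\theta$. Let $D$ be the divisor of $\omega$ and $X^\circ:=X\setminus \Supp D$. We identify $\xi\in\g$ with the meromorphic vector field satisfying $\theta(\xi)=\xi$. The $(n-1)$-form $\iota_\xi\omega$ is holomorphic on $X$.

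\begin{lemma}\label{lem:stokes}
Every $\xi\in\g$ preserves $\omega$. If $\xi\in[\g,\g]$, then $\iota_\xi\omega$ restricts to zero on every prime divisor of $X$.
\end{lemma}

\begin{proof}
By Stokes' theorem an exact holomorphic form of top degree on a compact variety is zero. Hence $L_\xi\omega=d\iota_\xi\omega=0$. It follows that $\iota_{[\xi,\xi']}\omega=L_\xi\iota_{\xi'}\omega=d\iota_\xi\iota_{\xi'}\omega$ is exact, and so it restricts to zero on every prime divisor.
\end{proof}

\begin{corollary}\label{cor:divisor}
Let $\Gamma\subset G$ be a cocompact lattice. Then every prime divisor $P$ on $\Gamma\backslash G$ has positive Iitaka dimension.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:stokes}, the preimage of $P$ in $G$ is pulled back from the abelian group $G/[G,G]$. So left and right translations have the same effect on it, and its stabilizer $G_P$ contains $\Gamma$ and $[G,G]$. Thus $P$ is the pullback of a divisor on the compact torus $G/G_P$, and $2P$ moves by the theorem of the square.
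\end{proof}

\subsection{A Hartogs theorem}
A \emph{section} is a meromorphic map $\sigma$ from an open subset of $G$ to $X$ with $\sigma^*\theta=\theta_G$. Where it is holomorphic, a section is a local biholomorphism to $X^\circ$. Let $X^\flat$ be the set of germs of sections at the identity. A section $\sigma$ on $V\subset G$ defines a map
\[
\sigma^\flat:V\to X^\flat,\qquad g\mapsto \bigl(h\mapsto\sigma(gh)\bigr).
\]

These maps are locally injective. Indeed, suppose $\sigma^\flat(g_k)=\sigma^\flat(g_k')$ with $g_k,g_k'\to g$. Then $\sigma(g_kh)=\sigma(g_k'h)$ for $h$ in a fixed neighborhood of the identity. Choosing $h$ so that $\sigma$ is holomorphic at $gh$, we get $g_k=g_k'$ for large $k$. The maps $\sigma^\flat$ therefore form an atlas whose transition maps are left translations, and $X^\flat$ is Hausdorff by the identity theorem.

The holomorphic germs form a copy of $X^\circ$ in $X^\flat$, whose complement is analytic of codimension at least $2$. The form $\theta$ extends to a Maurer--Cartan form on $X^\flat$ which is everywhere an isomorphism and has the same holonomy group $\Gamma$. Let $M\to X^\flat$ be the holonomy cover. Its developing map $\delta:M\to G$ is a local biholomorphism.

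\begin{proposition}\label{pro:stein}
The manifold $M$ is Stein.
\end{proposition}

\begin{proof}
If $n=1$, then $M$ is an open Riemann surface. Let $n\geq2$, and let
\[
H=\{(s,z)\in\DD^{n-1}\times\DD : |s|<\varepsilon\ \text{ or }\ |z|>1-\varepsilon\}.
\]
Let $j:H\to M$ be an embedding such that $\delta\circ j$ extends to an embedding $c:\DD^n\to G$. Then $j$ defines a section $\sigma$ on $c(H)$, and by (B) we must extend $\sigma$ meromorphically to $c(\DD^n)$. Shrinking slightly, we may assume that $j$ and $c$ are defined near the closures of their domains. It is enough to extend $\sigma$ from $\tau c(H)$ to $\tau c(\DD^n)$ for almost all $\tau$ in a small neighborhood $V$ of the identity of $G$.

Let $\mathbb A=\{1-\varepsilon\leq|z|\leq1\}$. Let $W_\tau$ be the set of $s\in\DD^{n-1}$ such that $\sigma$ is holomorphic along $\tau c(\{s\}\times\mathbb A)$ and $\sigma(\tau c(s,\cdot))$ extends to a holomorphic map $\bar\DD\to X^\circ$. Since $\delta$ is a local biholomorphism over $X^\circ$, this is an open condition on $(\tau,s)$. The extensions form a holomorphic map
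\[
u_\tau:W_\tau\times\DD\to X^\circ,\qquad u_\tau^*\theta=c^*\theta_G .
\]

\noindent{\bf Step 1.} \emph{For almost every $\tau$ the graph of $u_\tau$ has finite volume.}

Let $\alpha$ be a Hermitian form on $X$, let $\Theta=i\sum\theta_k\wedge\bar\theta_k$, and define $\Theta_G$ in the same way. Write $(\Theta+\alpha)^n=\lambda\Theta^n$ on $X^\circ$, so that $\int\lambda\Theta^n<\infty$. Up to a constant, the volume of the graph is $\int(\lambda\circ u_\tau)\,c^*\Theta_G^n$.

Fix $p=(s,z)$. The map $\tau\mapsto u_\tau(p)$ is injective where it is defined. Indeed, if $u_\tau(p)=u_{\tau'}(p)$, then the discs $u_\tau(s,\cdot)$ and $u_{\tau'}(s,\cdot)$ solve the same differential equation and so coincide. Hence $\sigma^\flat(\tau c(s,1))=\sigma^\flat(\tau'c(s,1))$. By local injectivity and compactness this forces $\tau=\tau'$, provided $V$ is small.

Locally this map is $\tau\mapsto\sigma'(\tau c(p))$ for a section $\sigma'$, so it pulls $\Theta^n$ back to a measure uniformly comparable to Haar measure. Thus $\int\lambda(u_\tau(p))\,d\tau$ is bounded independently of $p$, and Fubini's theorem gives the assertion.

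We now fix such a $\tau$ and write $c,W,u$ for $\tau c,W_\tau,u_\tau$.

\medskip
\noindent{\bf Step 2.} \emph{Among the lines in $\C^{n-1}$ of a given direction which meet $\{|s|<\varepsilon\}$, almost every one meets $\DD^{n-1}\setminus W$ in a polar set.}

Let $L$ be the intersection of such a line with $\DD^{n-1}$. By the theorems of Fubini and Sard we may assume that:
\begin{itemize}
\item the graph of $u$ over $(L\cap W)\times\DD$ has finite volume;
\item $L\times\bar\DD$ meets the indeterminacy set of $\sigma\circ c$ in a countable set;
\item $\delta:\tilde X\to G$ is transversal to $c(L\times\DD)$.
\end{itemize}
Then $T_L:=\delta^{-1}(c(L\times\DD))\subset\tilde X$ is a smooth surface. The kernel of $d\delta$ is tangent to it, so $T_L\to L\times\DD$ fails to be a local isomorphism at each point lying over $D$. Let $I\subset L$ be the countable set consisting of the critical values of $T_L\to L$ and of those $s$ for which $\{s\}\times\bar\DD$ meets the indeterminacy set.

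If $s\notin I$ and $\sigma(c(s,\cdot))$ extends to a holomorphic map $\bar\DD\to X$, then $s\in W$. Indeed, the extension lifts to a right inverse of $T_L\to L\times\DD$ over $\{s\}\times\DD$. As $s$ is a regular value, $T_L\to L\times\DD$ is a local isomorphism along the lift, which therefore avoids $D$. In particular $L\cap W\neq\emptyset$.

Choose a smooth $\chi\geq0$ with compact support in $\DD$, equal to $1$ on $\{|z|\leq1-\varepsilon/2\}$, and set
\[
a(s)=\int_\DD\chi\cdot u(s,\cdot)^*\alpha,\qquad s\in L\cap W .
\]
Then $a(s)\to\infty$ when $s$ tends to a point $s_0\in L\setminus(W\cup I)$. Otherwise, by (A), the graphs of a sequence of discs converge to an analytic curve over $\{|z|<1-\varepsilon/2\}$. One of its components has degree one over this disc and extends $\sigma(c(s_0,\cdot))$, which gives $s_0\in W$.

The form $\ddb a$ is the fiber integral over the graph of $u$ of the bounded form $\ddb(\chi\alpha)$ on $\DD\times X$, so it has finite mass. Let $v_1$ be a subharmonic function on $\C$ with $\ddb v_1=|\ddb a|$. Let $v_2\not\equiv-\infty$ be subharmonic on $\C$ and equal to $-\infty$ on $I$. Then $v_1+v_2-a$ is subharmonic on $L\cap W$ and tends to $-\infty$ at every boundary point of $L\cap W$ in $L$. Extended by $-\infty$, it is subharmonic on the connected set $L$. Hence $L\setminus W$ is polar.

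\medskip
\noindent{\bf Step 3.} \emph{Conclusion.}

Near any point of $\DD^{n-1}$ we can choose linear coordinates such that all nearby coordinate lines meet $\{|s|<\varepsilon\}$. Let $Q$ be a small polydisc in these coordinates. A closed polar set has measure zero and does not disconnect a disc. By Step 2, the characteristic function of a component of $Q\cap W$ is thus almost everywhere constant on almost every coordinate line, hence on $Q$. So $Q\cap W$ is connected and has full measure.

The manifold $\DD^n\times X^\circ$ is foliated by the graphs of the maps $\sigma'\circ c$, where $\sigma'$ is a holomorphic section. Near any point all plaques are defined over a fixed product $Q\times\DD'$, with $\DD'$ a small disc. A plaque which meets the graph of $u$ agrees with it over the connected dense set $(Q\cap W)\times\DD'$, so there is at most one such plaque. Hence the closure of the graph of $u$ in $\DD^n\times X^\circ$ is a submanifold, of finite volume by Step 1. By (A) its closure in $\DD^n\times X$ is analytic, and it is the graph of the required extension.
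\end{proof}

\section{Main Theorem}

We first treat Kodaira dimension zero, which will describe the fibers of the Iitaka fibration.

\begin{theorem}\label{thm:zero}
Let $X$ and $\theta$ be as in \S\ref{sub:mc}, and assume that $\kappa(X)=0$. Then the holonomy group $\Gamma$ is a cocompact lattice, and the developing map induces a bimeromorphic morphism $X\to\Gamma\backslash G$.
\end{theorem}

\begin{proof}
Blowing up does not change the holonomy, so we may assume that $D$ has simple normal crossing support. Fix a Hermitian metric on $X$, with volume form $dV$. Put $\rho=|\omega|$ and $\mu=\rho^2dV$. By Lemma \ref{lem:stokes} the flows of $\g$ preserve $\mu$, and
\[
\n:=\{\xi\in\g:\iota_\xi\omega\text{ restricts to zero on every component of }D\}
\]
is a subspace containing $[\g,\g]$. Note that $\rho|\xi|$ is bounded for every $\xi\in\g$.

\begin{claim}\label{clm:complete}
Every $\xi\in\n$ is a complete holomorphic vector field on $M$.
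\end{claim}

\begin{proof}
Let $x_i=0$ be a local equation of a component of $D$. The form $\xi(x_i)\omega=dx_i\wedge\iota_\xi\omega$ vanishes along it, so $\rho\,|\xi(x_i)/x_i|$ is bounded. Locally $\rho$ is $\prod|x_i|^{a_i}$ times a positive smooth function. Therefore $\rho$ is Lipschitz along the integral curves $z\mapsto x\cdot z$ of $\xi$, with a uniform constant.

For $x\in X^\circ$ let $r(x)$ be the radius of the largest disc on which $x\cdot z$ is defined in $X^\circ$. If $r(x)<\infty$, then $\rho$ has infimum $0$ on this disc. So for every $\varepsilon>0$ there is $z\in\varepsilon(\Z+i\Z)$ with $|z|<r(x)$ and $\rho(x\cdot z)<c_1\varepsilon$, where $c_1$ depends only on $\xi$. For fixed $z$ the map $x\mapsto x\cdot z$ is injective and preserves $\mu$. Counting lattice points, we find for each $r_0$ that
\[
\mu\{r<r_0\}\leq c_2\,\varepsilon^{-2}\mu\{\rho<c_1\varepsilon\}\leq c_2c_1^2\int_{\{\rho<c_1\varepsilon\}}dV ,
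\]
with $c_2$ independent of $\varepsilon\leq 1$. Letting $\varepsilon\to0$ shows that $r=\infty$ almost everywhere.

By Proposition \ref{pro:stein} we may embed $M$ as a closed submanifold of an affine space. Write the flow of $\xi$ on $M$ as $\sum a_k(y)z^k$. The psh functions $\frac1k\log|a_k|$ are locally uniformly bounded above and tend to $-\infty$ almost everywhere. By the mean value inequality they tend to $-\infty$ locally uniformly, so the flow is defined for all $z$.
\end{proof}

Let $N$ be the kernel of the homomorphism $G\to\g/\n\cong\C^q$. It is connected and simply connected. By Claim \ref{clm:complete} and the Lie--Palais theorem, $N$ acts on $M$ on the right, and $\delta$ is equivariant. The map $G\to\C^q$ has a holomorphic right inverse, given by a product of exponentials; let $M_0\subset M$ be the preimage of its image under $\delta$. Then $M\cong M_0\times N$. So $M_0\cong M/N$ is a connected Stein manifold, locally biholomorphic to $\C^q$, and
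\[
M=M_0\times_{\C^q}G .
\]

If $q=0$, then $M=G$. Thus $\Gamma$ is discrete and $X^\flat=\Gamma\backslash G$. The induced morphism $X\to\Gamma\backslash G$ is injective on $X^\circ$ and $X$ is compact, so the theorem follows. We assume from now on that $q>0$, and we will show that $\kappa(X)>0$.

\begin{claim}\label{clm:incomplete}
No non-zero constant vector field has a complete real flow on $M_0$.
\end{claim}

\begin{proof}
Otherwise some $\xi\in\g\setminus\n$ has a complete real flow on $M$, and hence on $X^\flat$. Choose a component $D_1$ of $D$ on which $\iota_\xi\omega$ is non-zero, and a general point $x\in D_1$. Near $x$ a branch of $\delta$ embeds $D_1$ as a hypersurface transversal to $\xi$. In suitable coordinates it is therefore $(x_1^m,x_2,\dots,x_n)$ with $m\geq2$. So some real trajectory of $\xi$ in $X^\circ$ reaches $x$ in finite time. Its endpoint in $X^\flat$ gives a meromorphic germ at $\delta(x)$ which continues a branch of $(w_1^{1/m},w_2,\dots,w_n)$. This is impossible.
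\end{proof}

The group $\Gamma$ acts on $M_0$ by isometries of the flat metric, covering translations of $\C^q$. The closure of its image in the isometry group is a Lie group acting properly. By Claim \ref{clm:incomplete} it has no non-trivial one-parameter subgroup, so it is discrete. It acts freely because it covers translations. The quotient $S$ is thus a flat K\"ahler manifold with trivial canonical bundle, and we have a surjective submersion $p:X^\flat\to S$. The finite measure $p_*\mu$ is invariant under local translations, so it is a constant multiple of the flat volume.

Let $\beta$ be the boundary distance of the Riemann domain $M_0\to\C^q$. It is finite by Claim \ref{clm:incomplete}, it descends to a continuous function on $S$, and $-\log\beta$ is psh because $M_0$ is Stein. Since $\rho^2$ is Lipschitz along the flows of $\g$, there is $c_3>0$ such that
\begin{equation}\label{eq:distance}
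\beta\circ p\geq c_3\rho^2\quad\text{on }X^\circ .
\end{equation}
Let $\mathcal P$ be the set of continuous psh functions on $S$ which are bounded on every set $\{\beta>r\}$, $r>0$, and have the form $b-b'\log\beta$ where $\beta$ is small, for constants $b$ and $b'$.

\begin{claim}\label{clm:strict}
Some $u\in\mathcal P$ is smooth and strictly psh near some point $s_0\in S$.
\end{claim}

\begin{proof}
Any bounded continuous psh function $v$ on $\{\beta>r\}$ agrees on $\{\beta>3r\}$ with a member of $\mathcal P$. Indeed, take the maximum of $v$ and $b\log(3r/\beta)-\sup|v|$ for large $b$, and extend it by the second function.

Let $K_s\subset\C^q$ be the common kernel of the Levi forms at $s$ of the members of $\mathcal P$ that are smooth near $s$. Applying the previous remark to small translates of such functions, we see that $K_s$ is locally constant. So it is a fixed subspace $K$.

Now apply the remark to convolutions of the psh functions $\beta^{-1}$ and $\beta^{-2}$. In the limit we find that both are harmonic along all lines with direction in $K$. Hence $\beta$ is constant along these lines, and the vectors of $K$ have complete flows. By Claim \ref{clm:incomplete}, $K=0$, and a finite sum of members of $\mathcal P$ has the required property.
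\end{proof}

The manifold $S$ carries a complete K\"ahler metric. To see this, let $\alpha_0$ be the flat K\"ahler form. Richberg's regularization \cite{Ric68} gives a smooth function $\lambda\geq1$ at bounded distance from $\max(0,-\log\beta)$, with $2\lambda\,\ddb\lambda\geq-\alpha_0$. Then
\[
2\alpha_0+\ddb\lambda^2\geq\alpha_0+2i\partial\lambda\wedge\bar\partial\lambda
\]
is complete.

Choose coordinates $w$ centered at $s_0$ and a cut-off function $\chi$ with small support, equal to $1$ near $s_0$. For large $k$ we can apply (C) to $\bar\partial(\chi w_1)$ with the weight $ku+(q+1)\chi\log|w|^2$. We obtain a holomorphic function $\Phi$ on $S$ with
\[
d\Phi(s_0)=dw_1\qquad\text{and}\qquad\int_S|\Phi|^2e^{-ku}\alpha_0^q<\infty .
\]
By \eqref{eq:distance} and the description of $p_*\mu$, we have $\int_{X^\circ}|\Phi\circ p|^2\rho^{2m}dV<\infty$ for large $m$. So $(\Phi\circ p)\,\omega^{\otimes m}$ extends to a section of $mK_X$. It is not proportional to $\omega^{\otimes m}$, which contradicts $\kappa(X)=0$.
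\end{proof}

\begin{corollary}\label{cor:zero}
Let $X$ and $\theta$ be as in \S\ref{sub:mc}, and let $B\geq0$ be a $\Q$-divisor with $\kappa(X,K_X+B)=0$. Then Theorem \ref{thm:zero} applies, and $D+B$ is exceptional over $\Gamma\backslash G$.
\end{corollary}

\begin{proof}
Since $K_X\sim D\geq 0$, we have $\kappa(X)=0$. The exceptional locus of $X\to\Gamma\backslash G$ is $\Supp D$. If a component of $B$ were not contracted, the pullback of its image would be supported on $D+B\sim_\Q K_X+B$. This is excluded by Corollary \ref{cor:divisor}.
\end{proof}

The next result contains Theorem \ref{thm:main}.

\begin{theorem}\label{thm:precise}
Let $(X_0,B_0)$ be a compact klt pair with enough $1$-forms.
\begin{enumerate}
\item The ring $R=R(X_0,K_{X_0}+B_0)$ is finitely generated.
\item There are a bimeromorphic contraction $X_0\bir Y$ and a morphism $Y\to\bar Z:=\Proj R$ such that $K_Y+B_Y$ is $\Q$-linearly equivalent to the pullback of an ample divisor. The fibers of $Y\to\bar Z$ are the orbits of a locally free action of a connected complex Lie group.
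\item The pair $(X_0,B_0)$ has a good minimal model.
\end{enumerate}
\end{theorem}

\begin{proof}
By flattening \cite{Hir75} and resolution of singularities, we can choose a log resolution $\nu:X\to X_0$, a model $f:X\to Z$ of the Iitaka fibration with $Z$ smooth and projective, a log smooth klt pair $(X,B)$ and a simple normal crossing divisor $\Sigma\subset Z$ such that:
\begin{itemize}
\item $K_X+B=\nu^*(K_{X_0}+B_0)+E_0$, with $E_0\geq0$ and $\Supp E_0=\Ex(\nu)$;
\item $f$ is smooth over $Z\setminus\Sigma$, and the vertical components of $B$ lie over $\Sigma$;
\item every prime divisor whose image in $Z$ has codimension at least $2$ is $\nu$-exceptional.
\end{itemize}
We may also make $Z$ dominate any given projective birational model. Let $k=\dim Z$, and let $\ell$ be the dimension of a very general fiber $F$. Choose holomorphic $1$-forms $\theta_1,\dots,\theta_\ell$ on $X$ such that $\eta=\theta_1\wedge\dots\wedge\theta_\ell$ is non-zero on $F$. Wedging with $\eta$ defines a map $f^*K_Z\to K_X$. Let $D\geq0$ be its divisor, so that $K_X\sim f^*K_Z+D$.

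\medskip
\noindent{\bf Step 1.} \emph{The structure equation.}

The distribution $v=f_*(i^{\ell^2}\eta\wedge\bar\eta)$ on $Z$ satisfies
\[
\ddb v=f_*\bigl(i^{(\ell+1)^2}d\eta\wedge d\bar\eta\bigr)\geq0 .
\]
So $v$ is a positive constant. In particular $\eta$ is non-zero on every fiber over $Z\setminus\Sigma$, and the vertical components of $D$ lie over $\Sigma$.

Let $z$ be local coordinates on $Z\setminus\Sigma$, and expand a holomorphic form on $X$ in the meromorphic coframe $(\theta_i,dz_j)$. Each coefficient is the quotient of a holomorphic form of top degree by $\eta\wedge dz_1\wedge\dots\wedge dz_k$. Since $h^0(F,K_F)=1$, it is a holomorphic function of $z$. Hence over $Z\setminus\Sigma$ the form $\theta=(\theta_i)$ satisfies
\begin{equation}\label{eq:structure}
d\theta+\tfrac12[\theta,\theta]+A\wedge\theta=C .
\end{equation}
Here $[\ ,\ ]$ is an alternating product on $\C^\ell$ depending holomorphically on $z$, $A$ is a matrix of holomorphic $1$-forms on $Z\setminus\Sigma$, and $C$ is a vector of holomorphic $2$-forms on $Z\setminus\Sigma$.

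Let $\gamma$ be an entry of the bracket, of $A$ or of $C$. It is a $p$-form, with $p=0,1,2$ respectively. Wedging some $d\theta_i$ with $\ell-2+p$ of the $\theta_j$ gives a holomorphic form $\zeta$ on $X$ which equals $\pm\eta\wedge f^*\gamma$ up to terms of degree greater than $p$ in the $dz_j$. If $\alpha_Z$ is a K\"ahler form on $Z$, then
\[
v\int_{Z\setminus\Sigma}i^{p^2}\gamma\wedge\bar\gamma\wedge\alpha_Z^{k-p}=\int_Xi^{(\ell+p)^2}\zeta\wedge\bar\zeta\wedge f^*\alpha_Z^{k-p}<\infty .
\]
So $\gamma$ is square integrable and extends holomorphically to $Z$. In particular the bracket is constant.

Differentiate \eqref{eq:structure} and sort the terms by their degree in $\theta$. Degree $3$ says that the bracket defines a Lie algebra $\g$. Degree $2$ says that $A$ takes values in $\Der(\g)$. Degrees $1$ and $0$ give
\begin{equation}\label{eq:bianchi}
dA+A\wedge A=-\ad C,\qquad dC+A\wedge C=0 .
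\end{equation}
Let $G$ be the simply connected group with Lie algebra $\g$. Suppose that $\varphi$ is a holomorphic map to $\Aut(\g)$ and $a$ is a holomorphic $\g$-valued $1$-form, both defined on an open subset of $Z$. A direct computation shows that $\theta'=\varphi(\theta-a)$ satisfies
\begin{equation}\label{eq:gauge}
\begin{split}
\varphi^{-1}\bigl(d\theta'+\tfrac12[\theta',\theta']\bigr)={}&(\varphi^{-1}d\varphi-A-\ad a)\wedge(\theta-a)\\
&+C-da-A\wedge a-\tfrac12[a,a].
\end{split}
\end{equation}

\medskip
\noindent{\bf Step 2.} \emph{Local contractions.}

Let $g:Z\to T$ be a birational morphism onto a projective variety which is klt for some boundary, and let $h=g\circ f$. For a small ball $U$ around $t\in T$ write $X_U=h^{-1}(U)$, and take $F$ inside $X_U$.

\begin{claim}\label{clm:local}
Suppose that the image of $\pi_1(F)$ has finite index in $\pi_1(X_U)$ for all small $U$. Then for small $U$ there is a Maurer--Cartan form $\theta_U=\varphi(\theta-a)$ on $X_U$, with $\varphi$ defined on $U$ and $a$ on $Z_U$. Its holonomy group is a cocompact lattice $\Gamma_U$, and
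\[
\psi_U=(h,\delta):X_U\to U\times\Gamma_U\backslash G
\]
is proper, surjective and generically finite, with ramification divisor $D$ over the locus where $g$ is an isomorphism. The Stein factorization $\pi_U:X_U\to Y_U$ of $\psi_U$ contracts all horizontal components of $D+B$. It does not depend on the choices made, so the $\pi_U$ agree on overlaps.
\end{claim}

\begin{proof}
By \eqref{eq:bianchi}, the image of $A$ in $\Der(\g)/\ad\g$ is a Maurer--Cartan form. By Lemma \ref{lem:klt} it develops to a holomorphic map from $Z_U$ to a simply connected Lie group. This group is Stein, so the map descends to $U$. After shrinking $U$ we can lift it to the simply connected group of $\Der(\g)$. This gives $\varphi:U\to\Aut(\g)$ and a holomorphic form $a$ on $Z_U$ such that $\varphi^{-1}d\varphi=A+\ad a$.

By \eqref{eq:gauge}, the form $\theta'=\varphi(\theta-a)$ satisfies \eqref{eq:structure} with $A=0$ and some $2$-form $C'$ on $Z_U$. By \eqref{eq:bianchi}, $C'$ is closed and takes values in the center of $\g$. By Lemma \ref{lem:klt} we may assume that $C'=db$, with $b$ holomorphic and central. Then $\theta_U=\theta'-b$ is a Maurer--Cartan form of the required shape.

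Theorem \ref{thm:zero} applies to $\theta_U|_F$. So $\Gamma_U$ contains a cocompact lattice with finite index, and it is one itself. The assertions about $\psi_U$ follow. The assertion about $D+B$ is Corollary \ref{cor:zero}.

Finally, two choices are related by $\theta'_U=\varphi'(\theta_U-a')$ over a small ball $U'\subset T$. Apply \eqref{eq:gauge} to $\theta_U$, for which $A=0$ and $C=0$. We get $da'+\frac12[a',a']=0$. Thus $a'$ develops to a holomorphic map $Z_{U'}\to G$, which is constant on the fibers of $g$. So on any subvariety of a fiber of $h$, the forms $\theta_U$ and $\theta'_U$ differ by a constant automorphism of $\g$. The two maps therefore contract the same subvarieties.
\end{proof}

\medskip
\noindent{\bf Step 3.} \emph{Finite generation.}

First take $T=Z$, and let $t$ be a smooth point of $\Sigma$, lying on the component $P$. The quotient of $\pi_1(X_U)$ by the image of $\pi_1(F)$ is a quotient of $\pi_1(U\setminus P)=\Z$. It is finite, since a loop around a component of $f^*P$ is trivial in $X_U$. So Claim \ref{clm:local} applies.

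By the claim and the purity of the branch locus, the finite map $Y_U\to U\times\Gamma_U\backslash G$ is \'etale over $U\setminus P$. Hence $Y_U$ is smooth, and the reduced preimage $Q_P$ of $P$ is smooth. It is irreducible because $Y_U\to U$ has connected fibers. Let $m_P$ be the ramification index along $Q_P$, and let $b_P\in[0,1)$ be the coefficient of $Q_P$ in $\pi_{U*}B$. These numbers do not depend on $t$, since the $Y_U$ glue. On $X_U$ we have
\[
D+B=\frac{m_P-1+b_P}{m_P}\,f^*P+\bigl(K_{X_U/Y_U}+B-b_P\,\pi_U^*Q_P\bigr).
\]
The last term is $\pi_U$-exceptional, and it is effective because $(Y_U,b_PQ_P)$ is canonical. Put
\[
\Delta=\sum_{P\subset\Sigma}\frac{m_P-1+b_P}{m_P}\,P,\qquad D+B-f^*\Delta=E^+-E^-,
\]
where $E^+,E^-\geq0$ have no common component. Then $(Z,\Delta)$ is klt and
\[
K_X+B+E^-\sim_\Q f^*(K_Z+\Delta)+E^+ .
\]

The image of $E^-$ in $Z$ has codimension at least $2$, so $E^-$ is $\nu$-exceptional. The divisor $E^+$ has Iitaka dimension $0$ on $F$, and every prime divisor of $Z$ is dominated by a prime divisor not contained in $\Supp E^+$. Therefore, for sufficiently divisible $m$,
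\begin{equation}\label{eq:rings}
\begin{split}
H^0(X,m(K_X+B))&=H^0(X,m(K_X+B+E^-))\\
&=H^0(Z,m(K_Z+\Delta)).
\end{split}
\end{equation}
So $K_Z+\Delta$ is big. By \cite[Theorem 1.2]{BCHM10}, $R$ is finitely generated and $(Z,\Delta)$ has a klt log canonical model $(\bar Z,\bar\Delta)$, with $\bar Z=\Proj R$. This proves (1).

\medskip
\noindent{\bf Step 4.} \emph{The model $Y$.}

Choosing $f$ again, we may assume that $g:Z\to\bar Z$ is a morphism. We now apply Step 2 with $T=\bar Z$, at an arbitrary point $t$.

Over $U^\circ=U\setminus g(\Sigma\cup\Ex(g))$ the map $h$ is smooth with connected fibers, and $\pi_1(h^{-1}U^\circ)\to\pi_1(X_U)$ is surjective. So the image of $\pi_1(F)$ is normal in $\pi_1(X_U)$, and the quotient is a quotient of $\pi_1(U^\circ)$. Let $P\subset\Sigma$ be a component which is not $g$-exceptional. A loop around the strict transform of $Q_P$ is trivial in $X_U$, and it maps to the $m_P$-th power of a loop around $g(P)$. Since $\Delta\geq\sum(1-\frac1{m_P})P$, the quotient is finite by (D).

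Hence the contractions of Claim \ref{clm:local} glue to a bimeromorphic morphism $\pi:X\to Y$ over $\bar Z$. The variety $Y$ is normal and compact, and all fibers of $Y\to\bar Z$ have dimension $\ell$.

Write $K_Z+\Delta=g^*(K_{\bar Z}+\bar\Delta)+E_Z$, where $E_Z$ is $g$-exceptional. Then
\begin{equation}\label{eq:zariski}
K_X+B\sim_\Q h^*(K_{\bar Z}+\bar\Delta)+E,\qquad E:=E^+-E^-+f^*E_Z .
\end{equation}
By \eqref{eq:rings}, $mE$ is the fixed part of $|m(K_X+B)|$ for sufficiently divisible $m$. In particular $E\geq E_0\geq0$.

The divisor $E$ is $\pi$-exceptional. Its horizontal components are contracted by Claim \ref{clm:local}. A vertical prime divisor on $Y$ maps onto a divisor $g(P)$ of $\bar Z$, by equidimensionality. If $P\subset\Sigma$, then this divisor is $Q_P$, and its coefficient in $E$ is zero by Step 3. If $P\not\subset\Sigma$, then no component of $E$ maps onto $P$.

It follows that $X_0\bir Y$ is a bimeromorphic contraction and that, with $B_Y=\pi_*B$, the divisor $K_Y+B_Y$ is $\Q$-linearly equivalent to the pullback of $K_{\bar Z}+\bar\Delta$. Moreover $K_X+B=\pi^*(K_Y+B_Y)+E$.

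Let $\gamma\in G$ act on $U\times\Gamma_U\backslash G$ by $(u,x)\cdot\gamma=(u,x\cdot\varphi(u)(\gamma))$, where $\varphi(u)$ is regarded as an automorphism of $G$. The finite cover $Y_U$ is \'etale over $U^\circ$. As $G$ is simply connected, the action lifts to this part of $Y_U$, and it extends to $Y_U$ by normality. The local actions glue, because their generators are the vector fields along the fibers that are dual to $\theta$. The action is locally free, so every orbit has dimension $\ell$. The singular locus of a reduced fiber is invariant, hence empty. Since the fibers are connected, each of them is one orbit. This proves (2).

\medskip
\noindent{\bf Step 5.} \emph{The minimal model.}

By Hironaka's Chow lemma \cite{Hir75} there is a log resolution $X_1\to X$ such that $\pi_1:X_1\to Y$ is projective. Choose a klt boundary $B_1$ on $X_1$ by the rule that produced $B$ from $B_0$. Then
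\[
K_{X_1}+B_1=\pi_1^*(K_Y+B_Y)+E_1,
\]
where $E_1\geq0$ is $\pi_1$-exceptional and contains every divisor that is exceptional over $X_0$.

By (E) there is a minimal model $(X^m,B^m)$ of $(X_1,B_1)$ over $Y$. The transform of $E_1$ is effective, exceptional and nef over $Y$, so it vanishes by the negativity lemma. Thus $K_{X^m}+B^m$ is the pullback of $K_Y+B_Y$ and is semi-ample, and $X_0\bir X^m$ is a bimeromorphic contraction. A divisor on $X_0$ has the same coefficient in $B_0$ and in $B_1$, so its discrepancy increases strictly if it is contracted. This proves (3).
\end{proof}

\begin{corollary}
Let $(X_0,B_0)$ be a compact klt pair with enough $1$-forms. If $K_{X_0}+B_0$ has non-negative degree on every compact curve, then it is semi-ample.
\end{corollary}

\begin{proof}
By \eqref{eq:zariski}, the pullbacks to $X_1$ of $K_{X_0}+B_0$ and of $K_{\bar Z}+\bar\Delta$ differ by the pullback of $E-E_0$. This divisor is effective, $\pi_1$-exceptional and $\pi_1$-nef, hence zero.
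\end{proof}

\begin{remark}
Theorem \ref{thm:main} applies, for instance, to all compact klt pairs that are generically finite over a subvariety of a parallelizable manifold. In the projective case of maximal Albanese dimension, a finite \'etale cover is birational to the product of an abelian variety and a variety of general type \cite{Kaw81}. This is no longer true here. Pull back the Iwasawa threefold, an elliptic bundle over an abelian surface, to a generically finite cover of general type of that surface. The resulting threefold satisfies the hypothesis of Theorem \ref{thm:main}. It has a holomorphic $1$-form that is not closed, so none of its finite covers is in class $\mathcal C$.
\end{remark}

\begin{remark}
One cannot allow $1$-forms with values in unitary flat line bundles in Theorem \ref{thm:main}, as the suspension construction of \cite{Mag12} shows. Let $\lambda,\bar\lambda,\lambda',\bar\lambda'$ be the roots of $x^4+x+1$. Its companion matrix defines an automorphism $\phi={\rm diag}(\lambda,\lambda')$ of a $2$-dimensional complex torus $T$. Let $X$ be the quotient of $\C\times T$ by
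\[
(z,w)\mapsto(z+1,\phi w)\qquad\text{and}\qquad(z,w)\mapsto(z+i,w).
\]
The coframe $dz$, $|\lambda|^{-z}dw_1$, $|\lambda'|^{-z}dw_2$ transforms by unitary characters, and the character of $K_X$ takes the value $(\lambda\lambda')^{\pm1}$. This number is not a root of unity. Indeed, the Galois group is $S_4$, so $\lambda\lambda'\neq1$ is conjugate to the positive real number $|\lambda|^2$. Thus $K_X$ is nef but $\kappa(X)=-\infty$, and $X$ has no good minimal model.
\end{remark}

\end{document}
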